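# A short proof of the total variation central limit theorem for stabilizing Poisson statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cong and Xia proved rates of normal approximation in total variation for sums of stabilizing scores of a marked Poisson process, under a non-singularity condition. We give a short, self-contained proof of their theorem that treats the restricted and unrestricted statistics together. The main step uses the detailed balance identity for Metropolis acceptance probabilities to show that the law of the statistic is almost invariant under shifts. The variance lower bound is an immediate consequence. The proof also improves the rates.

## 1. Statement

### Setting

Let $\Xi$ be a Poisson process on $\mathbb R^d$ of intensity $\lambda$ with i.i.d. marks. Marks are suppressed from the notation, and points added to $\Xi$ receive independent marks. Put
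$$
\Gamma_\alpha=\big[-\tfrac12\alpha^{1/d},\tfrac12\alpha^{1/d}\big]^d,\qquad W_\alpha=\sum_{x\in\Xi\cap\Gamma_\alpha}\eta_\alpha(x,\Xi),
$$
and let $Z_\alpha$ be normal with the same mean and variance as $W_\alpha$. The hypotheses concern the measurable scores $\eta_\alpha$ and an infinite-volume score $\eta$.

**(S) Stabilization.** There is a measurable radius $R(x,\mathcal X)\in(0,\infty]$ such that changing the configuration $\mathcal X$ outside the ball $B(x,R(x,\mathcal X))$ does not change $\eta(x,\mathcal X)$. Each $\eta_\alpha$ has such a radius $R_\alpha$. We write $\tau(t)$ for the supremum, over $x$ and $\alpha$, of $P(R(x,\Xi\cup\{x\})>t)$ and $P(R_\alpha(x,\Xi\cup\{x\})>t)$.

**(T) Translation invariance.** The score $\eta$ is translation invariant, and $\eta_\alpha(x,\mathcal X)=\eta(x,\mathcal X)$ whenever $B(x,R_\alpha(x,\mathcal X))\subset\Gamma_\alpha$.

**(M$_p$) Moments.** $E|\eta_\alpha(x,\Xi\cup\{x\}\cup\mathcal A)|^p$ is bounded uniformly over $\alpha$, $x\in\Gamma_\alpha$ and sets $\mathcal A\subset\Gamma_\alpha$ of at most two further points.

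**(N) Non-singularity.** For some bounded Borel set $N_0$, the conditional law of
$$
Y=\sum_{x\in\Xi}\eta(x,\Xi)\,\mathbf 1\{\operatorname{dist}(x,N_0)<R(x,\Xi)\}
$$
given $\Xi\setminus N_0$ has, with positive probability, a nonzero absolutely continuous part.

This covers both settings of Cong and Xia [4]. (Statement numbers refer to the arXiv version.) In their *unrestricted* case, $\eta_\alpha=\eta$.

In their *restricted* case, $\eta_\alpha(x,\mathcal X)$ is their $\eta(x,\mathcal X\cap\Gamma_\alpha,\Gamma_\alpha)$. Our $\eta$ and $R$ are the objects $\bar\eta$ and $R$ in their non-singularity condition, namely the limits of $\eta_{\alpha'}(0,\mathcal X-x)$ and $R_{\alpha'}(0,\mathcal X-x)$ as $\alpha'\to\infty$. Their Definition 2.4 says that, once the ball of stabilization lies in the window, the score and its radius depend only on the configuration in that ball as seen from $x$. Hence both limits are almost surely attained, (T) holds, and $\eta$ inherits (S).

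### Previous results

Theorems 2.5 and 2.6 of [4] assume (S), (T), (N) and (M$_3$), and give the following bounds on $d_{TV}(W_\alpha,Z_\alpha)$:

- $O(\alpha^{-1/2})$ if $\tau(t)=0$ for large $t$;
- $O(\alpha^{-1/2}(\log\alpha)^{5d/2})$ if $\tau$ decays exponentially;
- $O(\alpha^{-\kappa})$ if (M$_{k'}$) holds with $k'>k\ge3$ and $\tau(t)\le Ct^{-\beta}$ with $\beta>\frac{(15k-14)d}{k-2}$, where
$$
\kappa=\frac{\beta(k-2)[\beta(k-2)-d(15k-14)]}{(k\beta-2\beta-dk)(5dk+2\beta k-4\beta)}.
$$

To my knowledge these are the best known total variation bounds in this setting, and theirs is the only known proof. In the weaker Kolmogorov distance, Penrose and Yukich [11] obtained the rate $\alpha^{-1/2}$ up to logarithms for exponentially stabilizing scores. Lachièze-Rey, Schulte and Yukich [8] removed the logarithms, assuming more than four moments. The papers [5, 6] treat dependent point processes in the Wasserstein distance.

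### The result

**Theorem.** *Assume* (S), (T), (N) *and* (M$_3$). *As $\alpha\to\infty$, the distance $d_{TV}(W_\alpha,Z_\alpha)$ is*

1. *$O(\alpha^{-1/2})$ if $\tau(t)=0$ for large $t$;*
2. *$O(\alpha^{-1/2}(\log\alpha)^{2d})$ if $\tau(t)\le Ce^{-ct}$;*
3. *$O(\alpha^{-(\beta-4d)/(2\beta+4d)})$ if $\tau(t)\le Ct^{-\beta}$ with $\beta>4d$;*
4. *$O(\alpha^{-1/2})$ if* (M$_p$) *holds for some $p>3$ and $\tau(t)\le Ct^{-\beta}$ with $\beta>6dp/(p-3)$.*

Parts 1–3 contain the full theorem of [4]. To compare the polynomial cases, put $b=\beta/d$ and $u=k/(k-2)>1$. The assumption in [4] becomes $b>8u+7$, and
$$
\kappa=\frac{b(b-8u-7)}{(b-u)(2b+5u)}<\frac{b-4}{2b+4},
$$
because $b(b-8u-7)<(b-u)(b-4)$ and $5u>4$. So part 3 gives a better rate under weaker moment and tail assumptions. Part 4 is an addition. In particular, it removes the logarithm from part 2 as soon as the score has more than three moments.

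### What is new in the proof

We keep the outline of [4]: truncate the range of dependence to $r$, bound the effect of a shift on the law, and apply Stein's method. The last step is the standard argument for local dependence [1, 3], combined with a shift bound as in [4, 7, 12].

The proof in [4] passes through seventeen auxiliary statements and a variance dichotomy of Xia and Yukich [14]. Its shift bound extracts triangular components from convolutions of conditional laws, estimates their sums by Fourier inversion, and loses a factor $r^{d/2}$. The variance lower bounds are a separate development.

Here the shift bound comes from one identity, Lemma 3(a), summed over lattice sites. This adapts an argument of Röllin and Ross [13, Theorem 3.6] for integer-valued exchangeable pairs. The resulting bound is uniform in $r$, so it yields $\operatorname{Var}W_\alpha\ge c\alpha$ by Chebyshev's inequality. No separate boundary analysis is needed for the restricted statistic.

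We use no lemma from [4]. Besides basic measure theory, we need only the Mecke formula [9, Theorem 4.4]: for measurable $F\ge0$,
$$
E\sum_{\text{distinct }x_1,\dots,x_n\in\Xi}F(x_1,\dots,x_n,\Xi)=\lambda^n\int EF(x_1,\dots,x_n,\Xi\cup\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
$$

## 2. Truncation

Throughout, $\alpha$ is large, $W=W_\alpha$, $\sigma^2=\operatorname{Var}W$, and $r,s$ are positive integers. Positive constants $C,c$ depend only on the model. In every case of the theorem, $\tau(t)\le Ct^{-\beta}$ for some $\beta>4d$.

Conditional laws and expectations are obtained by freezing one part of $\Xi$ and integrating out the other, with the value $0$ if the integral diverges. They are therefore defined for *every* frozen configuration.

For $i\in\mathbb Z^d$ let $|i|$ be the maximum norm, and put
$$
Q_i=i+[-\tfrac12,\tfrac12)^d,\qquad Q_i(s)=\bigcup_{|k-i|\le s}Q_k,\qquad X_i=\sum_{x\in\Xi\cap Q_i\cap\Gamma_\alpha}\eta_\alpha(x,\Xi).
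$$
After a dilation of space we may assume $N_0\subset Q_0$. We have $W=\sum_iX_i$, and only $O(\alpha)$ cells meet $\Gamma_\alpha$. If $X_i$ has $n_i$ terms, then $|X_i|^3\le n_i^2\sum_x|\eta_\alpha(x,\Xi)|^3$. The right side is a sum over triples of points, so the Mecke formula and (M$_3$) give $\|X_i\|_3\le C$.

Let $X_i^{(s)}=E[X_i\mid\Xi\cap Q_i(s)]$. Let $\rho_i$ be the largest of the radii $R$ and $R_\alpha$ of the points of $\Xi\cap Q_i$, or $0$ if there are none. Jensen's inequality, (S) and the Mecke formula give
$$
EX_i^{(s)}=EX_i,\quad \|X_i^{(s)}\|_3\le C,\quad X_i^{(s)}=X_i\ \text{ on }\{\rho_i\le s\},\quad P(\rho_i>s)\le2\lambda\tau(s). \tag{1}
$$
Define
$$
V=\sum_iX_i^{(r)},\qquad \Delta(r)=\sum_{k\in\mathbb Z^d}\tau\big(r\vee\lfloor|k|/3\rfloor\big)^{1/3}\le Cr^{d-\beta/3}.
$$

**Lemma 1.** *We have $EV=EW$, $\ P(V\ne W)\le C\alpha\tau(r)$ and $|\operatorname{Var}V-\sigma^2|\le C\alpha\Delta(r)$.*

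*Proof.* The first two claims follow from (1). Given $i,j$, put $s=r\vee\lfloor|i-j|/3\rfloor$. Then $\operatorname{Cov}(X_i^{(r)},X_j^{(r)})=\operatorname{Cov}(X_i^{(s)},X_j^{(s)})$, because either $s=r$, or $|i-j|>2s$ and both sides vanish. By (1) and Hölder's inequality, this covariance differs from $\operatorname{Cov}(X_i,X_j)$ by at most
$$
\|X_iX_j-X_i^{(s)}X_j^{(s)}\|_{3/2}\,P(\rho_i\vee\rho_j>s)^{1/3}\le C\tau(s)^{1/3}.
$$
Sum over the cells $i,j$ that meet $\Gamma_\alpha$. ∎

## 3. The shift bound

**Proposition 2.** *There are constants $L$ and $C$ with the following property. Call $r$ admissible if $L\le r\le\alpha^{1/d}/(50d)$. For admissible $r$, every box $D=Q_i(5r)$, every Borel function $g$ with $|g|\le1$ and all $u,v\in\mathbb R$,*
$$
\big|E[g(V-u)-g(V-v)\mid\Xi\cap D]\big|\le C\alpha^{-1/2}(1+|u-v|). \tag{2}
$$
*This holds for every value of $\Xi\cap D$, so $u$ and $v$ may be functions of $\Xi\cap D$.*

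### Acceptance probabilities

Let $N_j=j+N_0\subset Q_j$, and write $E_j$ and $P_j$ for conditioning on $\Xi\setminus N_j$. For a real measurable function $F$ of $\Xi$, let $\mu$ be its law under $P_j$, and let $\mu_h=\mu(\cdot+h)$ be the law of $F-h$. Define
$$
A_j^h(F)=\phi(F)\in[0,1],\qquad\text{where }\phi=\frac{d(\mu\wedge\mu_h)}{d\mu}.
$$
If $\mu$ has a density $\psi$, then $\phi(w)=1\wedge\frac{\psi(w+h)}{\psi(w)}$. This is the Metropolis probability [10] of accepting the move $w\to w+h$.

To fix a version, let $\phi(w)$ be the upper limit of $(\mu\wedge\mu_h)(I_n)/\mu(I_n)$, where $I_n=[w-\frac1n,w+\frac1n]$ and $0/0=0$. This is a density by the Lebesgue–Besicovitch differentiation theorem. With this choice, $A_j^h(F)$ is measurable, and it is unchanged when a function of $\Xi\setminus N_j$ is added to $F$. If $F$ depends only on $\Xi\cap Q_j(s)$, so does $A_j^h(F)$.

Finally, let $\operatorname{ac}(F)$ be the mass of the absolutely continuous part of the law of $F$ under $P_0$.

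**Lemma 3.**

(a) *For bounded Borel $g$, $\ E_j[g(F+h)A_j^h(F)]=E_j[g(F)A_j^{-h}(F)]$.*

(b) *If $K$ is a function of $\Xi\setminus N_j$, then $E|A_j^h(F)-A_j^h(\tilde F)|\le7P(F\ne\tilde F+K)$.*

(c) *$\liminf_{h\to0}EA_0^h(F)\ge E\operatorname{ac}(F)$.*

*Proof.* (a) The map $w\mapsto w+h$ carries $\mu\wedge\mu_h$ to $\mu_{-h}\wedge\mu$.

(b) We may take $K=0$. Let $\tilde\mu,\tilde\phi$ correspond to $\tilde F$, and let $\varepsilon=P_j(F\ne\tilde F)$. Then $\|\mu-\tilde\mu\|\le2\varepsilon$ in total variation norm, and
$$
E_j|\phi(F)-\tilde\phi(\tilde F)|\le\varepsilon+\|\phi\mu-\tilde\phi\mu\|\le\varepsilon+\|\mu\wedge\mu_h-\tilde\mu\wedge\tilde\mu_h\|+\|\tilde\mu-\mu\|\le7\varepsilon .
$$

(c) If $\psi$ is the density of the absolutely continuous part of $\mu$, then $E_0A_0^h(F)\ge\int\psi(w)\wedge\psi(w+h)\,dw$. As $h\to0$ this integral tends to $\operatorname{ac}(F)$, since translation is continuous in $L^1$. Apply Fatou's lemma. ∎

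### Proof of Proposition 2

*Step 1: one cell has a local effect.* Let $G_{j,s}$ be the event that $\rho_k\le s\vee(|k-j|-1)$ for all $k$. By (1),
$$
P(G_{j,s}^c)\le\delta(s):=2\lambda\sum_{k\in\mathbb Z^d}\tau\big(s\vee(|k|-1)\big)\le Cs^{d-\beta}.
$$
Also by (1), $\rho_k\le t$ implies $X_k^{(r)}=X_k^{(r\wedge t)}$. Hence on $G_{j,s}$,
$$
V=V_{j,s}+\sum_{|k-j|>s}X_k^{(r\wedge(|k-j|-1))},\qquad\text{where }V_{j,s}=\sum_{|k-j|\le s}X_k^{(r\wedge s)}. \tag{3}
$$
Here $V_{j,s}$ depends only on $\Xi\cap Q_j(2s)$, and the other sum does not depend on $\Xi\cap Q_j$. For $s=r$, (3) holds everywhere. Using Lemma 3(b), we obtain
$$
A_j^h(V)=A_j^h(V_{j,r}),\qquad E|A_j^h(V)-A_j^h(V_{j,s})|\le7\delta(s). \tag{4}
$$

*Step 2: small moves are often accepted.* By (N), $\theta:=E\operatorname{ac}(Y)>0$. Fix an integer $L$ with $\delta(L)\le\theta/10$, and put
$$
H_j=\sum_{x\in\Xi\cap Q_j(L)}\eta(x,\Xi).
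$$
On $G_{0,L}$ no point outside $Q_0(L)$ contributes to $Y$. On this event, $H_0-Y$ is therefore the total score of the points $x\in\Xi\cap Q_0(L)$ with $R(x,\Xi)\le\operatorname{dist}(x,N_0)$. Each such $x$ lies outside $N_0$, and almost surely its ball of stabilization contains no point of $\Xi\cap N_0$. Its score is thus $\eta(x,\Xi\setminus N_0)$. So on $G_{0,L}$ we have $H_0-Y\in\Sigma$ almost surely, where $\Sigma$ is the finite set of subset sums of the numbers $\eta(x,\Xi\setminus N_0)$, $x\in(\Xi\setminus N_0)\cap Q_0(L)$.

Freeze $\Xi\setminus N_0$, which fixes $\Sigma$. Let $\mathcal O$ be a Lebesgue-null set carrying the singular part of the law of $H_0$. The set $\mathcal O-\Sigma$ is also null, so
$$
1-\operatorname{ac}(H_0)=P_0(H_0\in\mathcal O)\le P_0(Y\in\mathcal O-\Sigma)+P_0(G_{0,L}^c)\le1-\operatorname{ac}(Y)+P_0(G_{0,L}^c).
$$
Hence $E\operatorname{ac}(H_0)\ge9\theta/10$. By Lemma 3(c) and translation invariance, there is an $h_0>0$, independent of $\alpha$ and $r$, such that $EA_j^h(H_j)\ge8\theta/10$ for all $j$ and all $|h|\le h_0$.

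Suppose that $r\ge L$ and $Q_j(2L)\subset\Gamma_\alpha$. Then $V_{j,L}=H_j$ on $G_{j,L}$, by (1) and (T). So (3) and Lemma 3(b) give
$$
EA_j^h(V)\ge8\theta/10-7\delta(L)\ge\theta/10\qquad(|h|\le h_0). \tag{5}
$$

*Step 3: sum over sites.* Let $r$ be admissible, $D=Q_i(5r)$ and $|h|\le h_0$. Put
$$
J=\{j:\ Q_j(2L)\subset\Gamma_\alpha,\ |j-i|>7r\},\qquad A^\pm=\sum_{j\in J}A_j^{\pm h}(V).
$$
Then $\alpha\ge|J|\ge(\alpha^{1/d}-6r)^d-(15r)^d\ge\alpha/2$. By the equality in (4), $A^+$ and $A^-$ do not depend on $\Xi\cap D$. By Lemma 3(a) with $g=1$ they have the same mean $m$, and $m\ge\theta\alpha/20$ by (5).

If $|j-k|>4s$, then $A_j^h(V_{j,s})$ and $A_k^h(V_{k,s})$ are independent. All the weights lie in $[0,1]$, so (4) gives $|\operatorname{Cov}(A_j^h(V),A_k^h(V))|\le14\delta(s)$. These covariances are therefore $O((1+|j-k|)^{d-\beta})$, which is summable over $k$ because $\beta>2d$. The same holds for $-h$. Hence $\operatorname{Var}A^\pm\le C\alpha$.

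Write $E^D$ for conditioning on $\Xi\cap D$. For $j\in J$ the set $N_j$ is disjoint from $D$, so Lemma 3(a) gives $E^D[g(V+h)A^+]=E^D[g(V)A^-]$. Consequently,
$$
\begin{aligned}
m\,\big|E^D[g(V+h)-g(V)]\big|&=\big|E^D[g(V+h)(m-A^+)+g(V)(A^--m)]\big|\\
&\le\sqrt{\operatorname{Var}A^+}+\sqrt{\operatorname{Var}A^-}\le C\sqrt\alpha .
\end{aligned}
$$
This applies to all translates of $g$. Dividing the interval between $u$ and $v$ into $\lceil|u-v|/h_0\rceil$ equal steps proves (2). ∎

### The variance

Take the largest admissible $r$ and put $h=1+4\sqrt{\operatorname{Var}V}$. By Chebyshev's inequality, the open interval of length $h$ centred at $EV$ contains $V$ with probability at least $3/4$. It then contains $V+h$ with probability at most $1/4$. So (2) gives $\frac12\le C\alpha^{-1/2}(1+h)$, and hence $\operatorname{Var}V\ge c\alpha$ for large $\alpha$. Since $\Delta(r)\to0$, Lemma 1 yields
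$$
\sigma^2\ge c\alpha. \tag{6}
$$
Deducing fluctuations from insensitivity to perturbations is in the spirit of Chatterjee [2].

## 4. Stein's method

Let $r$ be admissible, and write
$$
\bar V=V-EW=\sum_a\xi_a
$$
as a finite sum. Each $\xi_a$ is to be a centred function of $\Xi\cap D_a$, where $D_a$ is a box $Q_i(s)$ with $s\le r$. For parts 1–3 we simply take $\xi_i=X_i^{(r)}-EX_i$. Write $a\sim b$ if $D_a\cap D_b\ne\emptyset$, and put $z_a=\sum_{b\sim a}\|\xi_b\|_3$.

**Proposition 4.**
$$
d_{TV}(W,Z_\alpha)\le C\Big(\alpha\tau(r)+\Delta(r)+\alpha^{-3/2}\sum_a\|\xi_a\|_3\,z_a(1+z_a)\Big).
$$

*Proof.* For a Borel set $\mathsf B$, put $g=\mathbf 1_{\mathsf B}-P(Z_\alpha-EW\in\mathsf B)$. Since $P(V\ne W)\le C\alpha\tau(r)$, it suffices to bound $|Eg(\bar V)|$. The function
$$
f(w)=\frac{e^{w^2/2\sigma^2}}{\sigma^2}\int_{-\infty}^wg(t)e^{-t^2/2\sigma^2}dt=-\frac{e^{w^2/2\sigma^2}}{\sigma^2}\int_w^\infty g(t)e^{-t^2/2\sigma^2}dt
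$$
solves Stein's equation $\sigma^2f'(w)-wf(w)=g(w)$, which we use to define $f'$ at every point. The Gaussian tail bound gives $|wf(w)|\le1$. Hence $|f'|\le2/\sigma^2\le C/\alpha$, by (6). By Lemma 1,
$$
|Eg(\bar V)|\le C\Delta(r)+\big|E\bar Vf(\bar V)-\operatorname{Var}V\cdot Ef'(\bar V)\big|. \tag{7}
$$

Let $U_a=\sum_{b\sim a}\xi_b$, and let $U_{ab}$ be the sum of the $\xi_{b'}$ with $b'\sim a$ or $b'\sim b$. As $\xi_a$ is centred and independent of $\bar V-U_a$,
$$
E\bar Vf(\bar V)=\sum_aE\xi_a\big[f(\bar V)-f(\bar V-U_a)\big]=\sum_a\sum_{b\sim a}\int_0^1E\big[\xi_a\xi_bf'(\bar V-tU_a)\big]dt .
$$
Moreover, $\operatorname{Var}V=\sum_a\sum_{b\sim a}E\xi_a\xi_b$, and $\xi_a\xi_b$ is independent of $\bar V-U_{ab}$. So the difference in (7) is the sum over $a\sim b$ of
$$
\int_0^1E\Big[\xi_a\xi_b\big(f'(\bar V-tU_a)-f'(\bar V-U_{ab})\big)\Big]dt+E[\xi_a\xi_b]\;E\big[f'(\bar V-U_{ab})-f'(\bar V)\big]. \tag{8}
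$$

If $D_a$ is centred at $i$, then $\xi_a,\xi_b,U_a,U_{ab}$ are all functions of $\Xi\cap Q_i(5r)$. Also $\|U_{ab}-tU_a\|_3\le z_a+z_b$ for $0\le t\le1$. Condition on $\Xi\cap Q_i(5r)$, apply (2), and then use Hölder's inequality. This bounds the absolute value of (8) by
$$
C\alpha^{-3/2}\|\xi_a\|_3\|\xi_b\|_3(1+z_a+z_b).
$$
By symmetry, the sum of these bounds over $a\sim b$ is $C\alpha^{-3/2}\sum_a\|\xi_a\|_3z_a(1+2z_a)$. ∎

### Proof of parts 1–3

With $\xi_i=X_i^{(r)}-EX_i$ there are $O(\alpha)$ terms, $\|\xi_i\|_3\le C$ and $z_i\le Cr^d$. So for every admissible $r$,
$$
d_{TV}(W_\alpha,Z_\alpha)\le C\big(\alpha\tau(r)+\Delta(r)+r^{2d}\alpha^{-1/2}\big).
$$
Each choice of $r$ below is admissible for large $\alpha$.

1. Take a constant $r\ge L$ with $\tau(r)=0$. The first two terms vanish.
2. If $\tau(t)\le Ce^{-ct}$, then $\Delta(r)\le Ce^{-cr/4}$. With $r=\lceil(2/c)\log\alpha\rceil$, the first two terms are $O(\alpha^{-1/2})$ and the third is $O(\alpha^{-1/2}(\log\alpha)^{2d})$.
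3. Take $r=\lceil\alpha^{3/(2\beta+4d)}\rceil$. The first and third terms are $O(\alpha^{-(\beta-4d)/(2\beta+4d)})$. The second is $O(\alpha^{-(\beta-3d)/(2\beta+4d)})$, which is smaller.

This proves parts 1–3, and with them Theorems 2.5 and 2.6 of [4]. ∎

## 5. Proof of part 4

We apply Proposition 4 to the standard dyadic telescoping of the conditional expectations. Since $\beta>6dp/(p-3)$, we can choose $q\in(3,p)$ with
$$
\gamma:=\beta\Big(\frac13-\frac1q\Big)>2d .
$$
We have $|X_i|\le n_i\max_x|\eta_\alpha(x,\Xi)|$, where $x$ runs over the points counted by $n_i$. The maximum is bounded in $L^p$ by the Mecke formula and (M$_p$), and $n_i$ has bounded moments of all orders. Hence $\|X_i^{(s)}\|_q\le\|X_i\|_q\le C$.

Let $r=2^\ell$ be the largest admissible power of two. As $\beta>6d$, we have $\alpha\tau(r)+\Delta(r)\le C/\alpha$. Decompose $\bar V$ into the centred terms
$$
\xi_{i,0}=X_i^{(1)}-EX_i,\qquad \xi_{i,k}=X_i^{(2^k)}-X_i^{(2^{k-1})}\quad(1\le k\le\ell),
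$$
with boxes $D_{i,k}=Q_i(2^k)$. For $k\ge1$, the term $\xi_{i,k}$ vanishes unless $\rho_i>2^{k-1}$. So Hölder's inequality gives $\|\xi_{i,k}\|_3\le C2^{-\gamma k}$, and then
$$
z_{i,k}\le C\sum_{n\ge0}(2^k+2^n)^d\,2^{-\gamma n}\le C2^{dk}.
$$
The sum in Proposition 4 is therefore at most $C\alpha\sum_{k\ge0}2^{(2d-\gamma)k}\le C\alpha$. Hence $d_{TV}(W_\alpha,Z_\alpha)\le C\alpha^{-1/2}$. ∎
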